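\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Ph}{\varphi}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\bX}{\mathbf X}
\newcommand{\bP}{\mathbf P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CN}{\mathcal N}
\newcommand{\Drig}{\mathbf D^{\dagger}_{\mathrm{rig}}}
\newcommand{\Dc}{\mathscr D_{\mathrm{cris}}}
\newcommand{\Dd}{\mathscr D_{\mathrm{dR}}}
\newcommand{\Dst}{\mathscr D_{\mathrm{st}/L}}
\newcommand{\Dpst}{\mathscr D_{\mathrm{pst}}}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ord}{\mathrm{ord}}
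\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\norm}{\mathrm{norm}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\Hodge}{\mathrm{Hodge}}
\newcommand{\bu}{\bullet}

\newtheorem*{definition}{Definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem*{theoremI}{Theorem I}
\newtheorem*{theoremII}{Theorem II}
\newtheorem*{theoremIII}{Theorem III}
\newtheorem*{theoremIV}{Theorem IV}

\begin{document}
\title{$p$-adic heights and the untruncated cup product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11F80, 11S25, 11G40}

\begin{abstract}
The $p$-adic height on Selmer complexes with $(\Ph,\Gamma)$-module local
conditions is a cup product with values in compactly supported cohomology,
followed by a map which does not depend on the representation. From this we
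obtain short proofs of Benois's theorems: the height is symmetric over any
affinoid algebra, and it agrees with the universal norm height and with
Nekov\'a\v r's height.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Selmer complexes and $(\Ph,\Gamma)$-modules}

\subsubsection{}
Fix a prime $p$, a number field $F$ and a finite set $S=S_p\sqcup\Sigma_p$ of
finite places, where $S_p$ consists of all the places above $p$. Write
$G_{F,S}$ for the Galois group with ramification restricted to $S$ and
infinity, and $H^i_S$ for its continuous cohomology. Write
$G_\fq\supset I_\fq$ for the absolute Galois group of $F_\fq$ and its inertia
subgroup, and $\chi$ for the cyclotomic character. The Tate dual of a
representation or of a $(\Ph,\Gamma)$-module $M$ is denoted by $M^\vee$.

Let $A$ be a $\Qp$-affinoid algebra and $V$ a finite projective $A$-module with
a continuous action of $G_{F,S}$. For $\fq\in S_p$, let
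$\bD_\fq\subset\Drig(V_\fq)$ be a $(\Ph,\Gamma)$-submodule which is a direct
summand as a module over the Robba ring. Put
\[
\bD'_\fq=\Drig(V_\fq)/\bD_\fq,\qquad
\bD^\perp_\fq=(\bD'_\fq)^\vee\subset\Drig(V^\vee_\fq).
\]

\subsubsection{}
Extending work of Nekov\'a\v r \cite{Ne06} and Pottharst \cite{Po13}, Benois
\cite{B} attaches to these data a Selmer complex $\RG(V,\bD)$, a cup product
$\cup_{V,\bD}$ with values in $A[-3]$, and a Bockstein morphism
$\delta_{V,\bD}$. His height pairing is
\[
h^\sel_{V,\bD}=\cup_{V,\bD}\circ(\delta_{V,\bD}\otimes1)\,:\,
\RG(V,\bD)\otimes^{\mathbf L}_A\RG(V^\vee,\bD^\perp)\rightarrow A[-2].
\]
We use the same symbol for the induced pairing on $H^1$. The purpose of this
paper is to give simpler proofs of the main results of \cite{B}, whose numbering
we keep. All definitions are recalled in the text.

\subsection{$p$-adic height pairings}

\subsubsection{}
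Let $s_{12}(a\otimes b)=(-1)^{\deg a\deg b}\,b\otimes a$.

\begin{theoremI}
In the derived category of $A$-modules,
$h^\sel_{V,\bD}=h^\sel_{V^\vee,\bD^\perp}\circ s_{12}$. In particular
$h^\sel_{V,\bD}(x,y)=-h^\sel_{V^\vee,\bD^\perp}(y,x)$ for classes of degree $1$.
\end{theoremI}

\subsubsection{}
In the other theorems $A=E$ is a finite extension of $\Qp$. The following
conditions are understood to hold at every $\fq\in S_p$.

\smallskip
{\bf N1)} $H^0(F_\fq,V)=H^0(F_\fq,V^\vee)=0$.

{\bf N2)} $H^0(\bD'_\fq)=H^0(\bD_\fq^\vee)=0$.

{\bf S)} $V_\fq$ is potentially semistable and
$\Dc(V_\fq)^{\Ph=1}=\Dc(V^\vee_\fq)^{\Ph=1}=0$.
\smallskip

\noindent
Under {\bf N1-2)}, universal norms give a pairing $h^\norm_{V,\bD}$, modelled
on those of Schneider \cite{Sch82}, Perrin-Riou \cite{PR92} and Nekov\'a\v r
\cite{Ne93}.

\begin{theoremII}
If {\bf N1-2)} hold, then $h^\norm_{V,\bD}=h^\sel_{V,\bD}$ on
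$H^1(V,\bD)\times H^1(V^\vee,\bD^\perp)$.
\end{theoremII}

\subsubsection{}
The family $\bD$ is called \emph{splitting} if
$\Dd(V_\fq)=\Dd(\bD_\fq)\oplus\Fil^0\Dd(V_\fq)$ for all $\fq\in S_p$. Under
{\bf S)}, such a family gives two pairings on the Bloch--Kato groups
$H^1_f(V)\times H^1_f(V^\vee)$. One is Nekov\'a\v r's height $h^\Hodge_{V,\bD}$
for this splitting of the Hodge filtration \cite[\S4]{Ne93}. The other is the
pairing $h^\spl_{V,\bD}$ of \cite[\S6.1]{B}.

\begin{theoremIII}
Suppose that $\bD$ is splitting and that {\bf S)} and {\bf N2)} hold. Then

i) $H^1(V,\bD)=H^1_f(V)$ and $H^1(V^\vee,\bD^\perp)=H^1_f(V^\vee)$;

ii) $h^\sel_{V,\bD}=h^\norm_{V,\bD}=h^\spl_{V,\bD}=h^\Hodge_{V,\bD}$.
\end{theoremIII}

\subsubsection{}
Condition {\bf N2)} fails in the presence of trivial zeros. For $F=\Q$ this
case is studied in \cite{B} under two conditions {\bf F1-2)}. We show in
Section~\ref{sub:periods} that they imply {\bf S)} and a nondegeneracy
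condition {\bf L)}, which makes sense for any $F$ and suffices to define
$h^\norm_{V,\bD}$ on the Bloch--Kato groups.

\begin{theoremIV}
Suppose that $\bD$ is splitting and that {\bf S)} holds.

i) There is an exact sequence
\[
0\rightarrow\bigoplus_{\fq\in S_p}H^0(\bD'_\fq)\rightarrow H^1(V,\bD)
\rightarrow H^1_f(V)\rightarrow0
\]
with a canonical section $j_f$, and
$h^\sel_{V,\bD}(j_fx,j_fy)=h^\spl_{V,\bD}(x,y)=h^\Hodge_{V,\bD}(x,y)$.

ii) If {\bf L)} holds, there is a second canonical section $j_\norm$, and
$h^\sel_{V,\bD}(j_\norm x,j_\norm y)=h^\norm_{V,\bD}(x,y)$.
\end{theoremIV}

Theorems I--III are those of \cite{B}. Theorem IV is a corrected statement.
Theorem~IV of \cite{B} also asserts that $h^\norm_{V,\bD}=h^\spl_{V,\bD}$ under
{\bf F1-2)}, and this fails for elliptic curves of positive rank with split
multiplicative reduction (see \ref{counterexample}). The formula of
\cite[\S7.2]{B} for $h^\sel-h^\norm$ is correct and is reproved in
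Theorem~\ref{thm:extended}.

\subsection{The organization of this paper}
In \cite{B}, as in \cite{Ne06}, the target of the cup product is truncated at
the outset, so that the product of two classes of degree $1$ is zero. Symmetry
of the height is then obtained from transposition operators, explicit Bockstein
maps on each local complex, and four cubes of second order homotopies.

We do not truncate. The product $\langle\ ,\ \rangle$ then takes values in the
compactly supported cochains of $A(1)$, and naturality of connecting morphisms
gives
\[
h^\sel_{V,\bD}=\ell\circ\langle\ ,\ \rangle,
\]
with $\ell$ independent of $(V,\bD)$. Thus Theorem~I only expresses the
commutativity of a cup product. This follows from one lemma
(Section~\ref{sec:products}), applied twice.

In degree $(1,1)$ the product is an id\`ele class, and $\ell$ is its cyclotomic
logarithm. A Selmer cocycle for $V^\vee$ determines an extension of $V$ by
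$E(1)$ \emph{together with} a splitting over each $\bD_\fq$, and
Theorem~\ref{thm:local} computes the id\`ele in terms of these splittings.
Being morphisms of $(\Ph,\Gamma)$-modules, they preserve universal norms and
commute with exponential maps. This gives Theorems II--IV
(Sections~\ref{sec:norm}--\ref{sec:extended}).
Section~\ref{sec:cohomology} lists the results that we quote, and
Section~\ref{sec:splitting} contains the local statements needed for Theorems
III and IV. From \cite{B} we take only definitions.

\subsection{Remarks}
1) The products on cones and the homotopy between them in
Section~\ref{sec:products} are standard; see \cite{Ni93} and \cite[\S1.3]{Ne06}.
That a height should be the value of an id\`ele class character is a classical
idea \cite{MT83}, \cite{Ne93}. Computing a Selmer cup product by lifting to the
extension defined by one of the classes is the method of \cite[\S11.3]{Ne06},
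where it is applied after the Bockstein map. Our contribution is to take the
product first, and to use the splittings carried by the Selmer cocycle.

2) Recent work such as \cite{BB} refers to Nekov\'a\v r and Benois for these
foundations. A different comparison, with the derived heights of Bertolini and
Darmon, is proved in \cite{MS}.

3) References to \cite{B} are to the arXiv text of 2014. We have not been able
to consult the longer published version \cite{Ben21}. To our recollection it
revises Theorem~IV and uses two sections, so we claim no priority for the
correction. For abelian varieties, the difference between the two heights is
well known \cite{We98}, \cite{IW03}.

\section{Complexes and products}
\label{sec:products}

\subsection{The complex $\Eq(X)$}

\subsubsection{}
All complexes are complexes of $A$-modules. For a pair of morphisms
$X=(f,g:X_0\rightrightarrows X_1)$, define
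\[
\Eq(X)^n=X_0^n\oplus X_1^{n-1},\qquad d(a,c)=(da,\ ga-fa-dc).
\]
Given a second pair $X'$, let $X\otimes X'$ be the pair
$(f\otimes f,g\otimes g)$. For $u=(a,c)$ of degree $n$ and $u'=(a',c')$, define
elements of $\Eq(X\otimes X')$ by
\begin{align*}
m_0(u\otimes u')&=(a\otimes a',\ c\otimes ga'+(-1)^nfa\otimes c'),\\
m_1(u\otimes u')&=(a\otimes a',\ c\otimes fa'+(-1)^nga\otimes c'),\\
k(u\otimes u')&=(0,\ (-1)^nc\otimes c').
\end{align*}
Substitution shows that $m_0$ and $m_1$ are morphisms of complexes and that
\begin{equation}\label{eq:m}
m_0-m_1=dk+kd,\qquad m_0\circ s_{12}=\Eq(s_{12})\circ m_1 .
\end{equation}

\subsection{Commutative pairings}

\begin{definition}
A commutative pairing is a triple of complexes $(X,X',Z)$ with morphisms
$\mu:X\otimes X'\to Z$, $\mu':X'\otimes X\to Z$ and a homotopy $H$ such that
$\mu-\mu's_{12}=dH+Hd$. A morphism of commutative pairings is a triple of
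morphisms of complexes commuting with $\mu$, $\mu'$ and $H$.
\end{definition}

\begin{lemma}\label{lem:eq}
Let $f,g:(X_0,X_0',Z_0)\rightrightarrows(X_1,X_1',Z_1)$ be morphisms of
commutative pairings. Then $(\Eq(X),\Eq(X'),\Eq(Z))$, with the products
$\Eq(\mu)m_0$ and $\Eq(\mu')m_0$, is a commutative pairing, functorially in the
data. If $\xi$ is a morphism to $(X_0,X_0',Z_0)$ with $f\xi=g\xi$, then
$a\mapsto(\xi a,0)$ is a morphism of commutative pairings.
\end{lemma}

\begin{proof}
By (\ref{eq:m}),
\[
\Eq(\mu)m_0-\Eq(\mu')m_0s_{12}=\Eq(\mu)(m_0-m_1)+\Eq(\mu-\mu's_{12})m_1 .
\]
So we can take the homotopy $\Eq(\mu)k+\overline Hm_1$, where
$\overline H(a,c)=(Ha,-Hc)$. The remaining assertions are visible on these
formulas.
\end{proof}

\subsubsection{}\label{steenrod}
Let $G$ be a profinite group and $M\times M'\to N$ a continuous equivariant
pairing. The cup products make the continuous cochain complexes
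$(C^\bu(G,M),C^\bu(G,M'),C^\bu(G,N))$ a commutative pairing. The homotopy is
Steenrod's \cite{St47}: on homogeneous cochains of degrees $n$ and $m$,
\begin{multline*}
H(a\otimes b)(g_0,\dots,g_{n+m-1})\\
=\sum_{i=0}^{n-1}\pm\,a(g_0,\dots,g_i,g_{i+m},\dots,g_{n+m-1})\cdot
b(g_i,\dots,g_{i+m}),
\end{multline*}
with universal signs (see also \cite[\S3.4.5]{Ne06}). We use only that it is
functorial in $G$ and in the pairing of modules.

\section{Cohomology of $(\Ph,\Gamma)$-modules}
\label{sec:cohomology}

\subsection{The complex $K^\bu_\fq(V)$}

\subsubsection{}
Let $\fq\in S_p$. Let $\Gamma$ be the Galois group of
$F_\fq(\mu_{p^\infty})/F_\fq$, let $\Delta$ be its torsion subgroup, and let
$\gamma$ generate $\Gamma/\Delta$ topologically. Write $\CR$ for the Robba ring
of $F_\fq$ with coefficients in $A$. The cohomology $H^i(\bM)$ of a
$(\Ph,\Gamma)$-module $\bM$ over $\CR$ is that of the Fontaine--Herr complex
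\[
C^\bu_{\Ph,\gamma}(\bM)=\Eq\bigl(1,\Ph:C^\bu_\gamma(\bM)\rightrightarrows
C^\bu_\gamma(\bM)\bigr),\qquad
C^\bu_\gamma(\bM)=[\bM^\Delta\xrightarrow{\gamma-1}\bM^\Delta].
\]
Let $B=\widetilde{\mathbf B}^\dagger_{\mathrm{rig},A}$ be Berger's ring
\cite{Ber02} with coefficients in $A$. Then $\Drig(V_\fq)\subset V\otimes_AB$.
Put
\[
K^\bu_\fq(V)=\Eq\bigl(1,\Ph:C^\bu(G_\fq,V\otimes_AB)\rightrightarrows
C^\bu(G_\fq,V\otimes_AB)\bigr).
\]
The map $(a_{n-1},a_n)\mapsto(a_n,(-1)^{n-1}a_{n-1})$ identifies the total
complexes of \cite{B}, and their products, with ours.

We regard $C^\bu(G_\fq,V)$ as a subcomplex of $K^\bu_\fq(V)$ by
$a\mapsto(a,0)$. We also regard $C^\bu_{\Ph,\gamma}(\Drig(V_\fq))$ as a
subcomplex, by identifying $m\in C^1_\gamma$ with the cocycle of $\Gamma/\Delta$
whose value at $\gamma$ is $m$. The definition of the Selmer complex rests on
the following form of the comparison with Galois cohomology.

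\begin{theorem}[\cite{Ben15}]\label{thm:qis}
The inclusions of $C^\bu(G_\fq,V)$ and $C^\bu_{\Ph,\gamma}(\Drig(V_\fq))$ in
$K^\bu_\fq(V)$ are quasi-isomorphisms.
\end{theorem}

\subsection{Class field theory and universal norms}

\subsubsection{}\label{cft}
The groups $H^i_S(A(1))$ and $H^i(F_\fq,A(1))$ vanish for $i\geqslant3$, and
\begin{equation}\label{eq:cft}
0\rightarrow H^2_S(A(1))\rightarrow\bigoplus_{\fq\in S}H^2(F_\fq,A(1))
\xrightarrow{\sum\inv_\fq}A\rightarrow0
\end{equation}
is exact. For $A=\Qp$ this is class field theory, and the general case follows
by base change \cite[\S1]{Po13}.

Let $\ell_\fq:H^1(F_\fq,E(1))\to E$ be the linear map sending the Kummer class
of $a\in F_\fq^\times$ to $\log_pN_{F_\fq/\Qp}(a)$ if $\fq\mid p$, and to
$\log_p|a|_\fq$ otherwise; here $\log_pp=0$. Local reciprocity gives
\begin{equation}\label{eq:rec}
\inv_\fq(\log\chi\cup u)=\ell_\fq(u)
\end{equation}
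up to a sign which depends on conventions but not on $\fq$. As in
\cite[\S5.2]{B}, we normalize $\inv_\fq$ so that (\ref{eq:rec}) holds. The
opposite normalization replaces $h^\sel$ by $-h^\sel$. By (\ref{eq:cft}) and
(\ref{eq:rec}), $\sum_{\fq\in S}\ell_\fq$ vanishes on $H^1_S(E(1))$.

\subsubsection{}\label{norms}
Let $A=E$ and $\fq\in S_p$. The Iwasawa cohomology groups $H^1_\Iw(\bM)$ and
$H^2_\Iw(\bM)$ are the kernel and cokernel of $\psi-1$ on $\bM^\Delta$. The
space $\CN(\bM)$ of \emph{universal norms} is the image of
$H^1_\Iw(\bM)\to H^1(\bM)$. It is an additive functor of $\bM$. By \cite{KPX}:

a) $H^2_\Iw(\bM)$ has finite dimension, and the kernel and cokernel of
$\gamma-1$ on it are $H^1(\bM)/\CN(\bM)$ and $H^2(\bM)$;

b) $H^i(\bM)$ and $H^{2-i}(\bM^\vee)$ are finite-dimensional and dual to each
other (a theorem of Liu \cite{Li08});

c) for $\bM=\Drig(V_\fq)$, the space $\CN(\bM)$ is the image of the classical
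Iwasawa cohomology of $V_\fq$.

\noindent
From a) and b), and from c) and local reciprocity, we get
\begin{equation}\label{eq:norms}
\dim H^1(\bM)/\CN(\bM)=\dim H^0(\bM^\vee),\qquad
\ell_\fq\bigl(\CN(\CR(\chi))\bigr)=0 .
\end{equation}

\subsection{The group $H^1_f(\bM)$}

\subsubsection{}\label{hodge}
We keep $A=E$. Fontaine's functors extend to $(\Ph,\Gamma)$-modules. For a
finite Galois extension $L/F_\fq$, the functor $\Dst$ is an exact tensor
equivalence from the modules which become semistable over $L$ to filtered
$(\Ph,N,G_{L/F_\fq})$-modules \cite{Ber02}, \cite{Ber08}. In particular the
splitting submodules $D_\fq\subset\Dst(V_\fq)$ of \cite{B} correspond to our
splitting $\bD_\fq$.

Let $\bM$ be potentially semistable and put $t(\bM)=\Dd(\bM)/\Fil^0$. The
subspace $H^1_f(\bM)\subset H^1(\bM)$ consists of the extensions $\bX$ of $\CR$
by $\bM$ for which $1\in\Dc(\CR)$ lifts to $\Dc(\bX)$. There is a functorial
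exact sequence
\begin{equation}\label{eq:BK}
0\to H^0(\bM)\to\Dc(\bM)\xrightarrow{(\mathrm{pr},1-\Ph)}
t(\bM)\oplus\Dc(\bM)\to H^1_f(\bM)\to0 .
\end{equation}
The induced map $t(\bM)\to H^1_f(\bM)$ is denoted by $\exp_\bM$. For
$\bM=\Drig(V_\fq)$ one recovers the objects of Bloch and Kato
(\cite[\S1.4]{Ben11}, \cite[\S2]{Na14}). Finally, $H^1_f(F_\fq,V)$ and
$H^1_f(F_\fq,V^\vee)$ are exact annihilators of each other
\cite[Proposition~3.8]{BK90}.

\section{$p$-adic height pairings I: Selmer complexes}
\label{sec:selmer}

\subsection{The untruncated cup product}

\subsubsection{}
Let $A$ be any affinoid algebra. For $\fq\in S_p$ put
$U^\bu_\fq(V)=C^\bu_{\Ph,\gamma}(\bD_\fq)$. For $\fq\in\Sigma_p$ put
\[
K^\bu_\fq(V)=C^\bu(G_\fq,V),\qquad
U^\bu_\fq(V)=[V^{I_\fq}\xrightarrow{\Fr_\fq-1}V^{I_\fq}],
\]
and identify $v\in U^1_\fq(V)$ with the cocycle of $G_\fq/I_\fq$ whose value at
$\Fr_\fq$ is $v$. In both cases $U^\bu_\fq(V)\subset K^\bu_\fq(V)$. The Selmer
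complex, which represents $\RG(V,\bD)$, is
\[
S^\bu(V,\bD)=\Eq\Bigl(f,g:C^\bu(G_{F,S},V)\oplus\bigoplus_{\fq\in S}U^\bu_\fq(V)
\rightrightarrows\bigoplus_{\fq\in S}K^\bu_\fq(V)\Bigr),
\]
where $f(a,b)=\res(a)$ and $g(a,b)=b$. We omit $\res$ from formulas, so that
$d(a,b,c)=(da,db,b-a-dc)$. For $V^\vee$ we always use $\bD^\perp$.

\subsubsection{}
Put $N^\bu_\fq=0$ for $\fq\in S_p$, and $N^\bu_\fq=C^\bu(G_\fq/I_\fq,A(1))$ for
$\fq\in\Sigma_p$. The latter complex is acyclic, because $\Fr_\fq-1$ is
invertible on $A(1)$. Therefore
\[
C^\bu_c(A(1))=\Eq\Bigl(\res,0:C^\bu(G_{F,S},A(1))\rightrightarrows
\bigoplus_{\fq\in S}K^\bu_\fq(A(1))/N^\bu_\fq\Bigr)
\]
computes cohomology with compact support at $S$. Its differential is
$d(a,c)=(da,-a-dc)$. By \ref{cft}, the rule $(0,c)\mapsto\sum\inv_\fq(c_\fq)$
defines, in the derived category, a morphism
\[
\Tr:C^\bu_c(A(1))\rightarrow\tau_{\geqslant3}C^\bu_c(A(1))\simeq A[-3].
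\]

\begin{proposition}\label{prop:product}
The formula
\begin{equation}\label{eq:product}
\langle(a,b,c),(a',b',c')\rangle_V=(a\cup a',\ c\cup b'+(-1)^{\deg a}a\cup c')
\end{equation}
defines a morphism
$S^\bu(V,\bD)\otimes S^\bu(V^\vee,\bD^\perp)\to C^\bu_c(A(1))$, which is
homotopic to $\langle\ ,\ \rangle_{V^\vee}\circ s_{12}$.
\end{proposition}

\begin{proof}
By \ref{steenrod}, together with Lemma~\ref{lem:eq} for the pair $(1,\Ph)$ when
$\fq\mid p$, the triple
\[
\bigl(K^\bu_\fq(V),\ K^\bu_\fq(V^\vee),\ K^\bu_\fq(A(1))/N^\bu_\fq\bigr)
\]
is a commutative pairing, and restriction from $G_{F,S}$ is a morphism to it.
Its products and its homotopy vanish on the subcomplexes $U^\bu_\fq(V)$ and
$U^\bu_\fq(V^\vee)$. For $\fq\mid p$, this is because the cochains involved take
values in the $(\Ph,G_\fq)$-stable submodules $\bD_\fq$ and $\bD_\fq^\perp$,
which pair to zero. For $\fq\nmid p$, it is because they are inflated from
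$G_\fq/I_\fq$. So the inclusion of $(U^\bu_\fq(V),U^\bu_\fq(V^\vee),0)$ is also a
morphism of commutative pairings. Now apply Lemma~\ref{lem:eq} to $(f,g)$.
\end{proof}

\subsubsection{}
The cup product of \cite[\S3.1]{B} is given by the same formula
(\ref{eq:product}), which is the case $r=0$ there. Its target $E_3^\bu$ is formed
from $\tau_{\geqslant2}C^\bu(G_{F,S},A(1))$ and the
$\tau_{\geqslant2}K^\bu_\fq(A(1))$, and is identified with $A[-3]$ by
(\ref{eq:cft}). The projection $E^\bu_3\to\tau_{\geqslant3}C^\bu_c(A(1))$
respects both the formula and this identification. Hence
\begin{equation}\label{eq:same}
\cup_{V,\bD}=\Tr\circ\langle\ ,\ \rangle_V .
\end{equation}

\subsection{Symmetry of the height pairing}

\subsubsection{}
Let $g\in G_{F,S}$ act on $\widetilde A=A[\varepsilon]/(\varepsilon^2)$ as
multiplication by $1-\varepsilon\log\chi(g)$. Put
$\widetilde V=V\otimes_A\widetilde A$ and
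$\widetilde\bD=\bD\otimes_A\widetilde A$. The groups $\Delta$, and $I_\fq$ for
$\fq\nmid p$, act trivially on $\widetilde A$. So the sequences
\begin{gather}
0\to S^\bu(V,\bD)\xrightarrow{\varepsilon}S^\bu(\widetilde V,\widetilde\bD)
\to S^\bu(V,\bD)\to0,\label{eq:ses1}\\
0\to C^\bu_c(A(1))\xrightarrow{\varepsilon}C^\bu_c(\widetilde A(1))
\to C^\bu_c(A(1))\to0\label{eq:ses2}
\end{gather}
are split exact in each degree. Let $\delta_{V,\bD}$ and $\delta_c$ be their
connecting morphisms $\varepsilon^{-1}(ds-sd)$, where $s$ is a graded section.
The first is the Bockstein morphism of \cite[\S3.2]{B}. Define
\[
\ell=\Tr[1]\circ\delta_c\,:\,C^\bu_c(A(1))\rightarrow A[-2].
\]

\begin{theorem}\label{thm:factor}
We have $h^\sel_{V,\bD}=\ell\circ\langle\ ,\ \rangle_V$.
\end{theorem}

\begin{proof}
Apply (\ref{eq:product}) to the pairing
$\widetilde V\times V^\vee\to\widetilde A(1)$. This gives a morphism from the
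sequence (\ref{eq:ses1}), tensored with $S^\bu(V^\vee,\bD^\perp)$, to the
sequence (\ref{eq:ses2}). Connecting morphisms are natural up to homotopy, so
$\langle\ ,\ \rangle_V\circ(\delta_{V,\bD}\otimes1)$ is homotopic to
$\delta_c\circ\langle\ ,\ \rangle_V$. Compose with $\Tr$ and use
(\ref{eq:same}).
\end{proof}

\begin{proof}[Proof of Theorem I]
The morphism $\ell$ is the same for $V$ and for $V^\vee$. So the theorem follows
from Theorem~\ref{thm:factor} and Proposition~\ref{prop:product}.
\end{proof}

\subsubsection{\bf Remark}
In \cite[\S3.1]{B} one may also take $U^\bu_\fq(V)=C^\bu(G_\fq,M_\fq)$ and
$U^\bu_\fq(V^\vee)=C^\bu(G_\fq,M^\perp_\fq)$ at some $\fq\in\Sigma_p$, for a
$G_\fq$-stable direct summand $M_\fq$ of the $A$-module $V$. The proof applies
unchanged, since $M_\fq$ and $M_\fq^\perp$ pair to zero.

\subsection{The local formula}

\subsubsection{}
From now on $A=E$ and {\bf N1)} holds. On group cochains, the obvious section
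gives $\varepsilon^{-1}(ds-sd)(u)=-\log\chi\cup u$. The differential on the
second component of $C_c^\bu$ is $-d$, so $\delta_c(0,u)=(0,\log\chi\cup u)$.
By (\ref{eq:rec}), for any family of local $1$-cocycles $u=(u_\fq)$,
\begin{equation}\label{eq:ell}
\ell(0,u)=\sum_{\fq\in S}\ell_\fq(u_\fq).
\end{equation}

\subsubsection{}\label{recipe}
The pairings $h^\norm$, $h^\spl$ and $h^\Hodge$ are instances of one
construction. Let $x$ and $y$ be $1$-cocycles of $G_{F,S}$ with values in $V$
and $V^\vee$, whose classes are unramified at $\Sigma_p$. Let
$Y=V^\vee\oplus Ee$ be the extension with $de=y$. Its dual is an extension
\[
0\rightarrow E(1)\rightarrow Y^\vee\rightarrow V\rightarrow0 .
\]
For $\fq\in\Sigma_p$ this sequence stays exact on $I_\fq$-invariants, and
$\Fr_\fq-1$ is invertible on $E(1)$. So $Y^\vee\to V$ induces isomorphisms on
$H^0(F_\fq,-)$ and on unramified $H^1$. With {\bf N1)}, this shows that
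$H^1(F_\fq,E(1))$ injects into $H^1(F_\fq,Y^\vee)$ for every $\fq\in S$.

Suppose that we are given lifts $\eta_\fq\in H^1(F_\fq,Y^\vee)$ of
$\res_\fq[x]$ for $\fq\in S_p$. For $\fq\in\Sigma_p$, let $\eta_\fq$ be the
unique unramified lift. The obstruction in $H^2_S(E(1))$ to lifting $[x]$ is
locally trivial, hence zero by (\ref{eq:cft}). So $x$ lifts to a cocycle
$\widehat x$ with values in $Y^\vee$, and we put
\[
h(x,y;\eta)=\sum_{\fq\in S}\ell_\fq\bigl(\eta_\fq-\res_\fq[\widehat x]\bigr).
\]
By \ref{cft} this does not depend on $\widehat x$. (In \cite{B} the lift
$\widehat x$ is taken unramified at $\Sigma_p$, so that only the terms with
$\fq\mid p$ appear.)

\subsubsection{}\label{splittings}
Now let $x^\sel=(x,x^+,\lambda)\in S^1(V,\bD)$ and
$y^\sel=(y,y^+,\mu)\in S^1(V^\vee,\bD^\perp)$ be cocycles. Thus
$x^+_\fq=x+d\lambda_\fq$ and $y^+_\fq=y+d\mu_\fq$. Put
\[
e_\fq=e+\mu_\fq\in K^0_\fq(Y),\qquad\text{so that}\qquad de_\fq=y^+_\fq .
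\]
If $\fq\in\Sigma_p$, this shows that $e_\fq\in Y^{I_\fq}$. If $\fq\in S_p$, it
shows that $e_\fq\in\Drig(Y_\fq)$. Indeed, $e_\fq$ is a $0$-cocycle in the
quotient of $K^\bu_\fq(Y)$ by the Fontaine--Herr complex, and this quotient is
acyclic by Theorem~\ref{thm:qis}.

For $\fq\in S_p$ we therefore have a $(\Ph,\Gamma)$-submodule
\[
\bX_\fq=\bD^\perp_\fq\oplus\CR e_\fq\ \subset\
\Drig(V^\vee_\fq)\oplus\CR e_\fq=\Drig(Y_\fq).
\]
It is the extension of $\CR$ by $\bD_\fq^\perp$ with class $[y_\fq^+]$. Its
annihilator in $\Drig(Y^\vee_\fq)$ projects isomorphically onto $\bD_\fq$. The
inverse is a morphism of $(\Ph,\Gamma)$-modules
\[
s_\fq:\bD_\fq\rightarrow\Drig(Y^\vee_\fq)
\]
which lifts the inclusion $\bD_\fq\subset\Drig(V_\fq)$.

\begin{theorem}\label{thm:local}
We have $h^\sel_{V,\bD}([x^\sel],[y^\sel])=h(x,y;\eta)$, where
$\eta_\fq=s_\fq[x_\fq^+]$ for $\fq\in S_p$.
\end{theorem}

\begin{proof}
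Represent $\eta_\fq$ by the cocycle $z_\fq=s_\fq(x^+_\fq)$ if $\fq\mid p$, and by
a cocycle $z_\fq\in U^1_\fq(Y^\vee)$ lifting $x_\fq^+$ if $\fq\nmid p$. In both
cases $z_\fq\cup e_\fq\in N^1_\fq$. Lift $\lambda_\fq$ to
$\widehat\lambda_\fq\in K^0_\fq(Y^\vee)$. Then
\[
u_\fq=z_\fq-\widehat x-d\widehat\lambda_\fq
\]
maps to zero in $K^1_\fq(V)$. So it is a cocycle of $K^\bu_\fq(E(1))$, and its
class is $\eta_\fq-\res_\fq[\widehat x]$. Since $e_\fq$ lifts $1$, we have,
modulo $N^1_\fq$,
\[
u_\fq=u_\fq\cup e_\fq\equiv-\widehat x\cup e-x\cup\mu_\fq
+\lambda_\fq\cup y^+_\fq-d(\widehat\lambda_\fq\cup e_\fq).
\]
Also $d(\widehat x\cup e)=-x\cup y$. These two equations say that, in
$C^\bu_c(E(1))$,
\[
\langle x^\sel,y^\sel\rangle_V=(x\cup y,\ \lambda\cup y^+-x\cup\mu)
=(0,u)-d\bigl(\widehat x\cup e,\ (\widehat\lambda_\fq\cup e_\fq)_\fq\bigr).
\]
Apply Theorem~\ref{thm:factor} and (\ref{eq:ell}).
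\end{proof}

\section{Splitting submodules}
\label{sec:splitting}

In this section we fix $\fq\in S_p$ and drop it from the notation for modules.
We suppose that $V$ is potentially semistable and that $\bD$ is splitting. Then
$\bD^\perp$ is splitting as well, because $\Fil^0\Dd(V^\vee)$ is the annihilator
of $\Fil^0\Dd(V)$. Note that $(\bD^\perp)'=\bD^\vee$. Let
$\partial:H^0(\bD')\to H^1(\bD)$ be the coboundary map.

\subsection{Cohomology of a splitting submodule}

\begin{proposition}\label{prop:split}
Assume {\bf S)}. Then {\bf N1)} holds, the maps $\exp_\bD$, $\exp_V$ and
$H^1_f(\bD)\to H^1_f(F_\fq,V)$ are isomorphisms, $\partial$ is injective, and
\[
H^1(\bD)=H^1_f(\bD)\oplus\partial H^0(\bD').
\]
\end{proposition}

\begin{proof}
The map $1-\Ph$ is bijective on $\Dc(V)$ and $\Dc(V^\vee)$, and hence on
$\Dc(\bD)$. By (\ref{eq:BK}), {\bf N1)} holds and the exponential maps are
isomorphisms. Since $t(\bD)=\Dd(\bD)\simeq t(V)$, we get
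$H^1_f(\bD)\simeq H^1_f(F_\fq,V)$. The same holds for $\bD^\perp$.

The image of $H^1(\bD)$ in $H^1(F_\fq,V)$ is orthogonal to that of
$H^1(\bD^\perp)$, which contains $H^1_f(F_\fq,V^\vee)$. So this image lies in
$H^1_f(F_\fq,V)$. The kernel of $H^1(\bD)\to H^1(F_\fq,V)$ is
$\partial H^0(\bD')$, and $\partial$ is injective by {\bf N1)}.
\end{proof}

\subsection{The period pairing}
\label{sub:periods}

\subsubsection{}
This subsection is needed only for Theorem~IV. An element $t'\in H^0(\bD^\vee)$
is a morphism $\bD\to\CR(\chi)$, so we can define
\[
Q:H^0(\bD')\times H^0(\bD^\vee)\rightarrow H^1(F_\fq,E(1)),\qquad
Q(t,t')=t'(\partial t).
\]
This is the analogue of the Tate period in the theory of $\mathscr L$-invariants
\cite{MTT86}, \cite{Ben11}. For $(V^\vee,\bD^\perp)$ the corresponding pairing
is $(t',t)\mapsto-Q(t,t')$, by the Leibniz rule applied to the product of lifts
of $t$ and $t'$. The following condition is therefore self-dual.

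\smallskip
{\bf L)} The pairing $\ell_\fq\circ Q$ is perfect.

\begin{proposition}\label{prop:L}
Assume {\bf L)}. Then $H^1(\bD)=\CN(\bD)\oplus\partial H^0(\bD')$, and
$\CN(\bD)$ is the kernel of
\[
H^1(\bD)\rightarrow\Hom_E(H^0(\bD^\vee),E),\qquad
a\mapsto\bigl(t'\mapsto\ell_\fq(t'(a))\bigr).
\]
\end{proposition}

\begin{proof}
By {\bf L)}, this map restricts to an isomorphism on $\partial H^0(\bD')$. By
(\ref{eq:norms}), its kernel contains $\CN(\bD)$ and has the same codimension.
\end{proof}

\subsubsection{}\label{F}
Let $F_\fq=\Qp$. We recall the conditions of \cite[\S4.3]{B}. Let
$\bM_1\subset\bD'$ and $\bM_0^\vee\subset\bD^\vee$ be the saturated submodules
generated by $H^0(\bD')$ and $H^0(\bD^\vee)$. They are crystalline, with $\Ph=1$
on $\Dc$. Put $\bP_0=\ker(\bD\to\bM_0)$ and $\bP_1=\bD'/\bM_1$.

For $\bM=\bM_0$ or $\bM_1^\vee$, the cup product
$H^1(\CR)\otimes H^0(\bM^\vee)\to H^1(\bM^\vee)$ is an isomorphism
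\cite[Proposition~1.5.9]{Ben11}. Dually,
\[
H^1(\bM)\simeq\Hom_E\bigl(H^0(\bM^\vee),H^1(\Qp,E(1))\bigr).
\]
The decomposition $H^1(\bM)=H^1_f(\bM)\oplus H^1_c(\bM)$ of
\cite[\S1.5.10]{Ben11} is the one induced by
$H^1(\Qp,E(1))=\ker(\ord_p)\oplus\ker(\ell_p)$. The conditions are:

\smallskip
{\bf F1)} $\Dpst(\bP_0)^{\Ph=p^i}=\Dpst(\bP_1)^{\Ph=p^i}=0$ for all $i\in\Z$.

{\bf F2)} The map $H^0(\bD')\xrightarrow{\partial}H^1(\bD)\to H^1(\bM_0)$ has
bijective components $\delta_{0,f}$ in $H^1_f(\bM_0)$ and $\delta_{0,c}$ in
$H^1_c(\bM_0)$.

\begin{proposition}\label{prop:F}
Conditions {\bf F1-2)} imply {\bf L)} and {\bf S)}.
\end{proposition}

\begin{proof}
By \ref{F}, condition {\bf F2)} says that $\ell_p\circ Q$ and $\ord_p\circ Q$
are perfect. In particular {\bf L)} holds.

The module $\bD$ is an extension of $\bM_0$ by $\bP_0$, and $\bD^\perp$ is an
extension of $\bM_1^\vee$ by $\bP_1^\vee$. On $\Dc(\bM_0)$ and $\Dc(\bM_1^\vee)$
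we have $\Ph=p^{-1}$, and $\Dc(\bP_0)^{\Ph=1}=0$ by {\bf F1)}. Suppose that
$\Dc(\bP_1^\vee)^{\Ph=1}\neq0$. Choose $L$ over which $V$ is semistable, with
residue degree $n$. By duality, the linear operator $(p\Ph)^n$ has a nonzero
fixed space in $\Dst(\bP_1)$. By Hilbert's Theorem 90 so does $p\Ph$, contrary
to {\bf F1)}. Hence $\Dc(\bD)^{\Ph=1}=\Dc(\bD^\perp)^{\Ph=1}=0$.

Let $v\in\Dc(V)^{\Ph=1}$. Its image $\bar v$ lies in $\Dc(\bD')^{\Ph=1}$, which
equals $H^0(\bD')$ because $t(\bD')=0$. The lift $v$ shows that
$\partial\bar v\in H^1_f(\bD)$. So $Q(\bar v,t')$ lies in
$H^1_f(\Qp,E(1))=\ker(\ord_p)$ for all $t'$, whence $\bar v=0$. Thus
$v\in\Dc(\bD)^{\Ph=1}=0$. The same argument applies to $V^\vee$.
\end{proof}

\section{$p$-adic height pairings II: universal norms}
\label{sec:norm}

\subsection{The pairing $h^\norm_{V,\bD}$}
Keep the notation of \ref{splittings}. For $\fq\in S_p$, let $\bD_{\fq,y}$ be
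the inverse image of $\bD_\fq$ in $\Drig(Y_\fq^\vee)$. For classes
$\nu_\fq\in H^1(\bD_{\fq,y})$ lifting $\res_\fq[x]$, we write $h(x,y;\nu)$ for
the value of \ref{recipe} on their images in $H^1(F_\fq,Y^\vee)$.

\begin{definition}[{\cite[\S5.1]{B}}]
Under {\bf N1-2)}, put $h^\norm_{V,\bD}([x^\sel],[y^\sel])=h(x,y;\nu)$, where
$\nu_\fq\in\CN(\bD_{\fq,y})$ is any lift of $[x^+_\fq]$.
\end{definition}

\subsection{Comparison with $h^\sel_{V,\bD}$}

\begin{proposition}\label{prop:norm}
Assume {\bf N1)}, and suppose that $[x_\fq^+]\in\CN(\bD_\fq)$ for all
$\fq\in S_p$. Then the classes $[x^+_\fq]$ have lifts
$\nu_\fq\in\CN(\bD_{\fq,y})$, and for all such lifts
\[
h(x,y;\nu)=h^\sel_{V,\bD}([x^\sel],[y^\sel]).
\]
\end{proposition}

\begin{proof}
We have $\bD_{\fq,y}=\CR(\chi)\oplus s_\fq(\bD_\fq)$ as $(\Ph,\Gamma)$-modules,
and $\CN$ is additive. So the lifts in question are the elements of
$s_\fq[x^+_\fq]+\CN(\CR(\chi))$. As $\ell_\fq$ kills $\CN(\CR(\chi))$, the
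formula follows from Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem II]
By {\bf N2)} and (\ref{eq:norms}), $\CN(\bD_\fq)=H^1(\bD_\fq)$. So
Proposition~\ref{prop:norm} applies to every class.
\end{proof}

\section{$p$-adic height pairings III: splitting of local extensions}
\label{sec:spl}

\subsection{The pairings $h^\spl_{V,\bD}$ and $h^\Hodge_{V,\bD}$}
Suppose that $\bD$ is splitting and that {\bf S)} holds. Let $[x]\in H^1_f(V)$,
$[y]\in H^1_f(V^\vee)$ and $\fq\in S_p$. Since $y$ is crystalline at $\fq$ and
$1-\Ph$ is bijective on $\Dc(V_\fq^\vee)$, there is a unique $\Ph$-invariant
lift $e^{\mathrm{cris}}_\fq\in\Dc(Y_\fq)$ of $1$. Choose $L$ over which $V_\fq$
is semistable. Let
\[
\sigma_\fq:\Dst(V_\fq)\rightarrow\Dst(Y_\fq^\vee)
\]
be the section whose image is the annihilator of $e_\fq^{\mathrm{cris}}$. We use
the same letter for the induced map on $\Dd$. By Proposition~\ref{prop:split}
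there is a unique $v_\fq\in\Dd(\bD_\fq)$ with $\exp_V(v_\fq)=\res_\fq[x]$.
Moreover, $x_\fq^f=\exp_{\bD_\fq}(v_\fq)$ is the unique lift of $\res_\fq[x]$ to
$H^1_f(\bD_\fq)$.

\begin{definition}[{\cite[\S4]{Ne93}, \cite[\S\S6.1--6.2]{B}}]
i) $h^\Hodge_{V,\bD}([x],[y])$ is $h(x,y;\eta)$ for
$\eta_\fq=\exp_{Y^\vee}(\sigma_\fq v_\fq)$.

ii) $h^\spl_{V,\bD}([x],[y])$ is $h(x,y;\eta)$ for
$\eta_\fq=s^\spl_\fq(x^f_\fq)$, where $s^\spl_\fq:\bD_\fq\to\Drig(Y_\fq^\vee)$
is the unique morphism inducing $\sigma_\fq$ on $\Dst(\bD_\fq)$.
\end{definition}

Uniqueness of $s_\fq^\spl$ holds because $\Dst$ is faithful. Its existence is
part of the proof below.

\subsection{Comparison with $h^\sel_{V,\bD}$}

\begin{proof}[Proof of Theorem IV i)]
By {\bf N1)}, $H^0(U^\bu_\fq(V))=H^0(F_\fq,V)$ for all $\fq\in S$. The long exact
sequence of the Selmer complex therefore identifies $H^1(V,\bD)$ with the space
of families $([x],([x_\fq^+])_{\fq\in S_p})$, where $[x]\in H^1_S(V)$ is
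unramified at $\Sigma_p$ and $[x_\fq^+]\in H^1(\bD_\fq)$ lifts $\res_\fq[x]$.
Proposition~\ref{prop:split} now gives the exact sequence, with the section
$j_f[x]=([x],(x^f_\fq))$. The same applies to $V^\vee$.

Let $y^\sel$ represent $j_f[y]$, and let $\bX_\fq$ and $s_\fq$ be as in
\ref{splittings}. The class of $\bX_\fq$ lies in $H^1_f(\bD_\fq^\perp)$, and
$1-\Ph$ is bijective on $\Dc(\bD_\fq^\perp)$. So $1$ has a $\Ph$-invariant lift
to $\Dc(\bX_\fq)$, and by uniqueness this lift is $e^{\mathrm{cris}}_\fq$. The
image of $s_\fq$ annihilates $\bX_\fq$. Hence $s_\fq$ induces $\sigma_\fq$, that
is, $s_\fq=s_\fq^\spl$. Functoriality of the exponential map gives
\[
s_\fq(x_\fq^f)=s_\fq^\spl(x_\fq^f)=\exp_{Y^\vee}(\sigma_\fq v_\fq).
\]
By Theorem~\ref{thm:local}, the three pairings are computed by the same $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem III]
By {\bf N2)}, the left-hand term of the exact sequence just obtained vanishes,
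both for $V$ and for $V^\vee$. This gives i), and the equalities
$h^\sel_{V,\bD}=h^\spl_{V,\bD}=h^\Hodge_{V,\bD}$. Since {\bf S)} implies
{\bf N1)}, the remaining equality is Theorem~II.
\end{proof}

\section{$p$-adic height pairings IV: extended Selmer groups}
\label{sec:extended}

\subsection{The pairing $h^\norm_{V,\bD}$ in the presence of trivial zeros}

\subsubsection{}
Suppose that $\bD$ is splitting and that {\bf S)} and {\bf L)} hold at every
$\fq\in S_p$. By Proposition~\ref{prop:F}, this includes the case where $F=\Q$
and {\bf F1-2)} hold. By Propositions~\ref{prop:split} and~\ref{prop:L},
$\CN(\bD_\fq)$ maps isomorphically onto $H^1_f(F_\fq,V)$. Taking the local lifts
in $\CN(\bD_\fq)$ defines the section
\[
j_\norm:H^1_f(V)\rightarrow H^1(V,\bD),
\]
and likewise for $V^\vee$. As in \cite[\S7.2]{B}, for $[x]\in H^1_f(V)$ and
$[y]\in H^1_f(V^\vee)$ put $h^\norm_{V,\bD}([x],[y])=h(x,y;\nu)$, where
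$\nu_\fq\in\CN(\bD_{\fq,y})$ is any lift of $\res_\fq[x]$.

The next statement contains Theorem IV ii), which is the case $t_\fq=0$. We
view elements of $H^0(\bD'_\fq)$ as morphisms $\bD_\fq^\perp\to\CR(\chi)$.

\begin{theorem}\label{thm:extended}
Let $[x^\sel]\in H^1(V,\bD)$ and $[y^\sel]\in H^1(V^\vee,\bD^\perp)$. Define
$t_\fq\in H^0(\bD_\fq')$ by $[x_\fq^+]-\partial t_\fq\in\CN(\bD_\fq)$. Then
\[
h^\sel_{V,\bD}([x^\sel],[y^\sel])=h^\norm_{V,\bD}([x],[y])
+\sum_{\fq\in S_p}\ell_\fq\bigl(t_\fq[y_\fq^+]\bigr).
\]
\end{theorem}

\begin{proof}
Lift $t_\fq$ to $\widetilde t_\fq\in\Drig(V_\fq)^\Delta$, and put
$\widetilde t_\fq=0$ for $\fq\nmid p$. Then
$[x^\sel]=j_\norm[x]+[(0,d\widetilde t,\widetilde t\,)]$. By
Proposition~\ref{prop:norm}, the first summand contributes
$h^\norm_{V,\bD}([x],[y])$. By (\ref{eq:product}), the product of the second
with $y^\sel$ is $(0,\widetilde t\cup y^+)$. Apply Theorem~\ref{thm:factor} and
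(\ref{eq:ell}).
\end{proof}

\subsection{Comparison with $h^\spl_{V,\bD}$}

\subsubsection{}
Let $F=\Q$ and assume {\bf F1-2)}. Write $\rho_f$ for the projections
$H^1(\bD)\to H^1_f(\bM_0)$ and $H^1(\bD^\perp)\to H^1_f(\bM_1^\vee)$. By
Proposition~\ref{prop:L} and \ref{F}, $\CN(\bD)=\ker\rho_f$. So the last term in
Theorem~\ref{thm:extended} equals
\[
\ell_p\bigl(\delta_{0,f}^{-1}\rho_f[x_p^+]\cup\rho_f[y^+_p]\bigr),
\]
which is the correction term of \cite[\S7.2]{B}. By Theorem IV i), its value at
$j_f[x]$ and $j_f[y]$ is $h^\spl_{V,\bD}([x],[y])-h^\norm_{V,\bD}([x],[y])$.

\subsubsection{}\label{counterexample}
This value need not vanish. Let $V$ be the rational Tate module of an elliptic
curve over $\Q$ with split multiplicative reduction at $p$, Tate period $q$, and
a rational point $P$ of infinite order. An example is $y^2+y=x^3+x^2-2x$ with
$p=389$ and $P=(0,0)$. The subrepresentation $\Qp(1)\subset V_p$ gives a
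splitting submodule $\bD=\CR(\chi)$, with $\bD'=\CR$ and $\bP_0=\bP_1=0$. Up to
sign, $Q(1,1)$ is the Kummer class of $q$. We have $\ord_pq\neq0$, and
$\log_pq\neq0$ by \cite{BDGP}. So {\bf F1-2)} hold.

After replacing $P$ by a multiple, we may assume that it is the image of a unit
$u\in\Z_p^\times$ under Tate's uniformization. Then $\log_pu\neq0$, as $P$ has
infinite order. Identify $V^\vee$ with $V$ by the Weil pairing, and let
$[x]=[y]$ be the Kummer class of $P$. Then $x^f_p$ is the Kummer class of $u$,
and $t_p=\pm\log_pu/\log_pq$. Therefore
\[
h^\spl_{V,\bD}([x],[x])-h^\norm_{V,\bD}([x],[x])
=\pm\frac{(\log_pu)^2}{\log_pq}\neq0 .
\]
Thus part i) of \cite[Theorem IV]{B} does not hold as stated, and its part ii)
holds for the section $j_\norm$ but not for $j_f$.

\begin{thebibliography}{BDGP}

\bibitem[BDGP]{BDGP} K. Barr\'e-Sirieix, G. Diaz, F. Gramain and G. Philibert,
\emph{Une preuve de la conjecture de Mahler--Manin}, Invent. Math. 124 (1996).

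\bibitem[B]{B} D. Benois, \emph{$p$-adic heights and $p$-adic Hodge theory},
arXiv:1412.7305 (December 2014).

\bibitem[Ben11]{Ben11} D. Benois, \emph{A generalization of Greenberg's
$\mathscr L$-invariant}, Amer. J. Math. 133 (2011).

\bibitem[Ben15]{Ben15} D. Benois, \emph{Selmer complexes and $p$-adic Hodge
theory}, in: Arithmetic and Geometry, London Math. Soc. Lecture Note Ser. 420
(2015); arXiv:1404.7386.

\bibitem[Ben21]{Ben21} D. Benois, \emph{$p$-adic heights and $p$-adic Hodge
theory}, M\'em. Soc. Math. Fr. 167 (2021).

\bibitem[BB]{BB} D. Benois and K. B\"uy\"ukboduk, \emph{Arithmetic of critical
$p$-adic $L$-functions}, arXiv:2403.16076.

\bibitem[Ber02]{Ber02} L. Berger, \emph{Repr\'esentations $p$-adiques et
\'equations diff\'erentielles}, Invent. Math. 148 (2002).

\bibitem[Ber08]{Ber08} L. Berger, \emph{\'Equations diff\'erentielles
$p$-adiques et $(\Ph,N)$-modules filtr\'es}, Ast\'erisque 319 (2008).

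\bibitem[BK90]{BK90} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa
numbers of motives}, in: The Grothendieck Festschrift I, Progr. Math. 86 (1990).

\bibitem[IW03]{IW03} A. Iovita and A. Werner, \emph{$p$-adic height pairings on
abelian varieties with semistable ordinary reduction}, J. reine angew. Math. 564
(2003); arXiv:math/0209362.

\bibitem[KPX]{KPX} K. Kedlaya, J. Pottharst and L. Xiao, \emph{Cohomology of
arithmetic families of $(\Ph,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).

\bibitem[Li08]{Li08} R. Liu, \emph{Cohomology and duality for
$(\Ph,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. (2008).

\bibitem[MS]{MS} D. Macias Castillo and T. Sano, \emph{On Selmer complexes,
Stark systems and derived $p$-adic heights}, arXiv:2603.23978.

\bibitem[MT83]{MT83} B. Mazur and J. Tate, \emph{Canonical height pairings via
biextensions}, in: Arithmetic and Geometry I, Progr. Math. 35 (1983).

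\bibitem[MTT]{MTT86} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic
analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84
(1986).

\bibitem[Na14]{Na14} K. Nakamura, \emph{Iwasawa theory of de Rham
$(\Ph,\Gamma)$-modules over the Robba ring}, J. Inst. Math. Jussieu 13 (2014).

\bibitem[Ne93]{Ne93} J. Nekov\'a\v r, \emph{On $p$-adic height pairings}, in:
S\'eminaire de Th\'eorie des Nombres, Paris 1990--91, Progr. Math. 108 (1993).

\bibitem[Ne06]{Ne06} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310
(2006).

\bibitem[Ni93]{Ni93} W. Nizio\l, \emph{Cohomology of crystalline
representations}, Duke Math. J. 71 (1993).

\bibitem[PR92]{PR92} B. Perrin-Riou, \emph{Th\'eorie d'Iwasawa et hauteurs
$p$-adiques}, Invent. Math. 109 (1992).

\bibitem[Po13]{Po13} J. Pottharst, \emph{Analytic families of finite-slope
Selmer groups}, Algebra Number Theory 7 (2013).

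\bibitem[Sch82]{Sch82} P. Schneider, \emph{$p$-adic height pairings I}, Invent.
Math. 69 (1982).

\bibitem[St47]{St47} N. Steenrod, \emph{Products of cocycles and extensions of
mappings}, Ann. of Math. 48 (1947).

\bibitem[We98]{We98} A. Werner, \emph{Local heights on abelian varieties and
rigid analytic uniformization}, Doc. Math. 3 (1998).

\end{thebibliography}
\end{document}
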